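\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\QQ{{\mathbb Q}}
\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\fp{{\mathfrak p}}
\def\GL{{\mathrm{GL}}}
\def\Fr{{\mathrm{Fr}}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoAprime}{Theorem A$'$}

\title[A Short Proof of Irreducibility for $\GL(4)$]{A Short Proof of
Irreducibility for Non-self-dual Automorphic Galois Representations of $\GL(4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shavali proved that a regular algebraic cuspidal representation of $\GL(4)$ over
a totally real field has irreducible $p$-adic Galois representations, provided
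that it is not essentially self-dual. We give a short proof of this theorem that
uses no functorial transfer and no exterior cube $L$-function. The hard case, a
sum of two $2$-dimensional representations, reduces to strong multiplicity one.
We then extend the theorem to CM fields.
\end{abstract}

\maketitle
{\small \tableofcontents}

\section{Introduction}

Let $K$ be a number field. Under the conjectural Langlands correspondence,
isobaric sums of algebraic automorphic representations of general linear groups
over $K$ match direct sums of $p$-adic representations of
$\Gamma_K=\mathrm{Gal}(\overline K/K)$. A cuspidal representation should
therefore have an irreducible Galois representation. This would follow from
strong multiplicity one if the summands of an automorphic Galois representation
were known to be automorphic, which in general they are not. In small dimensions
one can instead look for a relation from which the unknown summands have been
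eliminated. For a sum of two $2$-dimensional representations over a totally real
field there is a \emph{linear} relation of this kind, so strong multiplicity one
applies after all.

\medskip
\noindent\textbf{Main results.}
Let $K$ be totally real or CM, let $\pi$ be a regular algebraic cuspidal
automorphic representation of $\GL_n(\AA_K)$, and let $E\subset\CC$ be its field
of rationality, a number field. For each finite place $\fp$ of $E$,
Harris--Lan--Taylor--Thorne \cite{HLTT} and Scholze \cite{Scholze} construct a
semisimple representation
$\rho_{\pi,\fp}:\Gamma_K\to\GL_n(\overline{E_\fp})$.

Suppose that $K$ is totally real. For $n\leq 4$, Ramakrishnan
\cite[Theorem B]{Ram} proved that $\rho_{\pi,\fp}$ is irreducible when it is
crystalline and $p$ is large compared with its Hodge--Tate weights. Calegari and
Gee \cite[\S 8]{CG} also gave a conditional treatment of the non-self-dual case.
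B\"ockle and Hui \cite{BH} settled $n=3$ unconditionally, by showing that
abelian summands of $E$-rational representations are always locally algebraic.
Shavali \cite[Theorem A]{Shavali} then obtained the following theorem, which we
reprove as Corollary \ref{main}.

\begin{theoA}
Let $\pi$ be a regular algebraic cuspidal automorphic representation of
$\GL_4(\AA_K)$, with $K$ totally real. If $\pi$ is not essentially self-dual,
then $\rho_{\pi,\fp}$ is irreducible for every finite place $\fp$ of $E$.
\end{theoA}

The introduction of \cite{Shavali} anticipates that the theorem extends to other
base fields. A little Rankin--Selberg theory, which is not needed for Theorem A,
gives this extension for CM fields (Corollary \ref{mainCM}).

\begin{theoAprime}
Theorem A remains true when $K$ is a CM field.
\end{theoAprime}

We are concerned with irreducibility only, and do not revisit the computation of
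monodromy groups in the second half of \cite{Shavali}.

\medskip
\noindent\textbf{Methods.}
If $\rho=\rho_{\pi,\fp}$ is reducible, then it contains a character or it is a
sum $\sigma\oplus\tau$ of two $2$-dimensional representations. A known identity
of $L$-functions rules out the first possibility. For the second, the proof in
\cite{Shavali} passes to $\GL_6$ by Kim's exterior square transfer \cite{Kim}.
It then uses the cuspidality criterion of Asgari--Raghuram \cite{AR}, the
theorems of Ginzburg--Rallis \cite{GR} and Yamana \cite{Yamana} on an
$L$-function of degree $20$, quadratic base change, and irreducibility for
$\GL_3$. Representations with a self-twist need a separate argument.

We use none of these. Put $\chi=\det\sigma$, $\eta=\det\tau$ and
$\nu=\eta\chi^{-1}$. A comparison of weights shows that $\nu$ has finite order,
say $m$. Since $\rho^\vee\otimes\eta\simeq(\sigma\otimes\nu)\oplus\tau$, we get
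\[
\bigoplus_{j=0}^{m-1}\rho\otimes\nu^j\;\simeq\;
\bigoplus_{j=0}^{m-1}\rho^\vee\otimes\eta\nu^j .
\]
Every term here belongs to a cuspidal representation. Hence $\pi$ is a twist of
$\pi^\vee$, and the proof is over.

The ingredients have the following sources. The comparison of weights is due to
Ramakrishnan \cite[Lemma 2.1]{Ram}, who assumes that $\rho$ is Hodge--Tate. His
paper is the closest to this one: he also observes that $\pi$ becomes
essentially self-dual over an abelian extension \cite[Lemma 2.4]{Ram}, and goes
on to study the exterior cube $L$-function over that extension. Replacing the
Hodge--Tate hypothesis by the theorem of B\"ockle and Hui follows \cite{BH} and
\cite{Shavali}. In particular, we do not need the recent local-global
compatibility at $p$ of A'Campo--Hevesi--Thorne--Whitmore \cite{AHTW}. Summing
over twists is the usual way to find the fibres of cyclic base change, see
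\cite[Chapter 3, Theorem 3.1]{AC} and \cite[Lemma 2.6]{Shavali}. Our
contribution to Theorem A is the observation that this last device, applied to
$\rho$ and $\rho^\vee\otimes\eta$, settles the whole $(2,2)$-case over $K$
itself.

\medskip
\noindent\textbf{The structure of this paper.}
Section \ref{SecPrelim} fixes normalizations and states the classical
automorphic results that we quote. Section \ref{SecChar} determines the weights
of the determinants of the summands of $\rho$. Theorem A is proved in Section
\ref{SecIrr}, and Theorem A$'$ in Section \ref{SecCM}.

\medskip
\noindent\textbf{Notations.}
\begin{itemize}
\item[--] A finite place $v$ of $K$ has residue field of size $q_v$ and
geometric Frobenius $\Fr_v$. If a Hecke character $\psi$ is unramified at $v$,
then $\psi(v)$ is its value at a uniformizer. For the norm character $|\cdot|$
this value is $q_v^{-1}$.
\item[--] The Satake parameter of $\Pi$ at $v$ is $A_v(\Pi)$. We view it either
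as a multiset or as a diagonal matrix, and write $\sqcup$ for the union of
multisets.
\item[--] We call $\Pi$ essentially self-dual if $\Pi\simeq\Pi^\vee\otimes\psi$
for some Hecke character $\psi$. No complex conjugation is involved, even when
$K$ is CM.
\item[--] $S$ is a sufficiently large finite set of places, containing the
archimedean places and all places where an object under discussion ramifies.
Euler products over $v\notin S$ are written $L^S$.
\end{itemize}

\section{Preliminaries}\label{SecPrelim}

\subsection{Normalizations}
Throughout, $K$ is totally real or CM, $\pi$ is a regular algebraic cuspidal
automorphic representation of $\GL_4(\AA_K)$, and $\rho=\rho_{\pi,\fp}$ for an
arbitrary finite place $\fp$ of $E$. We identify $\overline{E_\fp}$ with $\CC$
by a field isomorphism that is the identity on $E$. Write
\[
\pi\otimes|\cdot|^{-3/2}=\pi_0\otimes|\cdot|^{-w/2}
\]
with $\pi_0$ unitary cuspidal and $w\in\RR$. By Clozel's purity lemma
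\cite[Lemme 4.9]{Clozel},
\begin{equation}\label{purity}
w\in\ZZ .
\end{equation}

We use only the defining properties of $\rho$. It is continuous and semisimple.
It is \emph{$E$-rational}, meaning that for $v\notin S$ it is unramified and the
characteristic polynomial of $\rho(\Fr_v)$ lies in $E[X]$. Finally, for
$v\notin S$,
\begin{equation}\label{compat}
\{\text{eigenvalues of }\rho(\Fr_v)\}=q_v^{w/2}A_v(\pi_0).
\end{equation}
Other conventions change $\rho$ by a dual or a Tate twist, which does not affect
irreducibility.

\subsection{Automorphic Input}
The next two theorems hold over any number field.

\begin{theo}[Jacquet--Shalika]\label{JS}
Let $\Pi$, $\Pi_1,\dots,\Pi_m$ and $\Pi'_1,\dots,\Pi'_m$ be unitary cuspidal
automorphic representations of $\GL_n(\AA_K)$.
\begin{enumerate}
\item If $\Pi$ is unramified at $v$, then $q_v^{-1/2}<|\alpha|<q_v^{1/2}$ for
all $\alpha\in A_v(\Pi)$ \cite[Corollary 2.5]{JS1}.
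\item If $\bigsqcup_j A_v(\Pi_j)=\bigsqcup_j A_v(\Pi'_j)$ for almost all $v$,
then the $\Pi'_j$ are a permutation of the $\Pi_j$ \cite[Theorem 4.4]{JS2}.
\end{enumerate}
\end{theo}

\begin{theo}\label{Lfun}
Let $\Pi$ be a unitary cuspidal automorphic representation of $\GL_4(\AA_K)$ and
$\psi$ a unitary Hecke character. The functions below are meromorphic on $\CC$,
and:
\begin{enumerate}
\item \textup{(Hecke)} $L^S(s,\psi)$ has a simple pole at $s=1$ if $\psi=1$, and
is finite and non-zero there otherwise.
\item \textup{(Godement--Jacquet \cite{GJ})} $L^S(s,\Pi)$ is entire.
\item \textup{(Shahidi \cite[Theorem 1.1]{Sh97})} Neither
$L^S(s,\Pi,\wedge^2\otimes\psi)$ nor $L^S(s,\Pi,\mathrm{sym}^2\otimes\psi)$ has
a zero at $s=1$.
\end{enumerate}
\end{theo}

For Theorem A we need part (3) only for the untwisted exterior square.

\section{Locally Algebraic Characters}\label{SecChar}

Our one input on the Galois side is the following special case of
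\cite[Theorem 1.1]{BH}. It is a general fact about $E$-rational representations,
resting on work of Serre and Waldschmidt. For the passage from locally algebraic
characters to Hecke characters, see \cite[Chapters II and III]{Serre}.

\begin{theo}[B\"ockle--Hui]\label{BHthm}
A one-dimensional subrepresentation $\psi$ of a semisimple $E$-rational $p$-adic
representation of $\Gamma_K$ is locally algebraic. Thus there is an algebraic
Hecke character, again denoted $\psi$, with $\psi(v)=\psi(\Fr_v)$ for almost all
$v$.
\end{theo}

An algebraic Hecke character $\psi$ has a \emph{weight} $k\in\ZZ$, defined by
$|\psi(v)|=q_v^{k/2}$ for $v\notin S$. If $K$ is totally real, then $\psi$ is
the product of a character of finite order and an integral power of the norm
\cite{Weil}. In that case $k$ is even, and $\psi$ has finite order if $k=0$.

The next lemma is the argument of \cite[Lemma 2.1]{Ram}, with Theorem
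\ref{BHthm} in place of the Hodge--Tate hypothesis.

\begin{lemma}\label{weights}
Let $\sigma\subseteq\rho$ be a subrepresentation of dimension $d\geq1$. Then
$\det\sigma$ is an algebraic Hecke character, and its weight $k$ satisfies
$|k-dw|<d$. In particular, $k=dw$ if $d=1$, or if $d=2$ and $K$ is totally real.
\end{lemma}

\begin{proof}
The representation $\wedge^d\rho$ is $E$-rational, and it is semisimple because
we are in characteristic zero. It contains $\det\sigma$, so Theorem \ref{BHthm}
applies. Choose $v\notin S$. By \eqref{compat} there are
$\alpha_1,\dots,\alpha_d\in A_v(\pi_0)$ such that
\[
q_v^{k/2}=|\det\sigma(\Fr_v)|=q_v^{dw/2}\,|\alpha_1\cdots\alpha_d| .
\]
Theorem \ref{JS}(1) now gives $|k-dw|<d$. By \eqref{purity}, $k-dw$ is an
integer, and it is even if $d=2$ and $K$ is totally real. The last assertion
follows.
\end{proof}

Note also that $\det\rho$ has weight $4w$, since $|\det A_v(\pi_0)|=1$.

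\section{Irreducibility over Totally Real Fields}\label{SecIrr}

The two propositions of this section hold whether $K$ is totally real or CM. We
never assume that a summand of $\rho$ is irreducible, or that $\pi$ has no
self-twist.

\subsection{The $(3,1)$-case}
This argument goes back to Ramakrishnan \cite{Ram}. It also appears in
\cite[\S 8]{CG} and \cite[Proposition 4.1]{Shavali}.

\begin{prop}\label{case31}
The representation $\rho$ contains no character.
\end{prop}

\begin{proof}
Suppose that $\tau\subset\rho$ is a character. By Lemma \ref{weights} it is a
Hecke character of weight $w$, so the cuspidal representation
$\Pi=\pi_0\otimes|\cdot|^{-w/2}\tau^{-1}$ is unitary. For $v\notin S$, its Satake
parameter consists of the eigenvalues of $(\rho\otimes\tau^{-1})(\Fr_v)$, and so
has the form $\{1,x,y,z\}$. The central character $\omega$ of $\Pi$ satisfies
$\omega(v)=xyz$. The equality
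\[
\{1\}\sqcup\{xyz\}\sqcup\{x,y,z,xy,xz,yz\}=\{1,x,y,z\}\sqcup\{xyz,yz,xz,xy\}
\]
therefore gives
\[
\zeta_K^S(s)\,L^S(s,\omega)\,L^S(s,\Pi,\wedge^2)
=L^S(s,\Pi)\,L^S(s,\Pi^\vee\otimes\omega).
\]
By Theorem \ref{Lfun}, the left side has a pole at $s=1$ and the right side is
entire. This is impossible.
\end{proof}

\subsection{The $(2,2)$-case}
Suppose that $\rho=\sigma\oplus\tau$ with $\dim\sigma=\dim\tau=2$, and put
\[
\chi=\det\sigma,\qquad \eta=\det\tau,\qquad \nu=\eta\chi^{-1}.
\]
These are algebraic Hecke characters by Lemma \ref{weights}. In dimension two,
the pairing into the determinant gives $\sigma^\vee\simeq\sigma\otimes\chi^{-1}$
and $\tau^\vee\simeq\tau\otimes\eta^{-1}$. Hence
\begin{equation}\label{key}
\rho^\vee\otimes\eta\simeq(\sigma\otimes\nu)\oplus\tau .
\end{equation}

\begin{prop}\label{case22}
If $\nu$ has finite order, then $\pi$ is essentially self-dual.
\end{prop}

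\begin{proof}
Let $m$ be the order of $\nu$. Twist \eqref{key} by $\nu^j$ and sum over
$j\in\ZZ/m\ZZ$. The representations $\sigma\otimes\nu^{j+1}$ are a permutation
of the $\sigma\otimes\nu^j$, so
\[
\bigoplus_{j}\rho^\vee\otimes\eta\nu^j\simeq\bigoplus_{j}\rho\otimes\nu^j .
\]
The weights of $\chi$ and $\eta$ are equal and add up to $4w$, so
$\eta_0=\eta|\cdot|^{w}$ is unitary. Take the eigenvalues of $\Fr_v$ on both
sides and divide them by $q_v^{w/2}$. By \eqref{compat}, we obtain
\[
\bigsqcup_j A_v(\pi_0^\vee\otimes\eta_0\nu^j)
=\bigsqcup_j A_v(\pi_0\otimes\nu^j)\qquad(v\notin S).
\]
Theorem \ref{JS}(2) shows that $\pi_0\simeq\pi_0^\vee\otimes\eta_0\nu^j$ for
some $j$. As $\pi$ is a twist of $\pi_0$, it is essentially self-dual.
\end{proof}

Theorem A now follows.

\begin{cor}\label{main}
If $K$ is totally real and $\pi$ is not essentially self-dual, then
$\rho_{\pi,\fp}$ is irreducible for every $\fp$.
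\end{cor}

\begin{proof}
Suppose that $\rho$ is reducible. It is semisimple, so by Proposition
\ref{case31} it is a sum of two $2$-dimensional representations. By Lemma
\ref{weights}, both determinants have weight $2w$. Their ratio $\nu$ has weight
$0$, and so has finite order because $K$ is totally real. Proposition
\ref{case22} now contradicts the hypothesis on $\pi$.
\end{proof}

\section{Irreducibility over CM Fields}\label{SecCM}

Over a CM field, an algebraic Hecke character can have odd weight, and one of
weight $0$ can have infinite order. We handle both points with the following
standard facts, see \cite[Theorem 5.3]{JS1}, \cite[Proposition 3.6]{JS2} and
\cite[Theorem 5.2]{Sh81}.

\begin{theo}[Jacquet--Shalika, Shahidi]\label{RS}
Let $\Pi$ and $\Pi'$ be unitary cuspidal automorphic representations of
$\GL_n(\AA_K)$. The Euler product $L^S(s,\Pi\times\Pi')$ converges absolutely
for $\mathrm{Re}(s)>1$ and continues meromorphically. At $s=1$ it has a simple
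pole if $\Pi'\simeq\Pi^\vee$, and is finite and non-zero otherwise.
\end{theo}

Let $K$ be CM, suppose that $\rho=\sigma\oplus\tau$ with
$\dim\sigma=\dim\tau=2$, and define $\chi,\eta,\nu$ as before. Put
$\chi_0=\chi|\cdot|^w$ and $\eta_0=\eta|\cdot|^w$. In the Grothendieck ring of
representations of $\Gamma_K$, relation \eqref{key} and its counterpart with
$\sigma$ and $\tau$ exchanged read
\begin{equation}\label{virtual}
\rho-\eta\rho^\vee=(1-\nu)\,\sigma,\qquad
\rho-\chi\rho^\vee=(1-\nu^{-1})\,\tau .
\end{equation}

\begin{lemma}\label{weightsCM}
Both $\chi$ and $\eta$ have weight $2w$.
\end{lemma}

\begin{proof}
The two weights add up to $4w$. If the lemma fails, then by Lemma \ref{weights}
and symmetry we may assume that they are $2w+1$ and $2w-1$. For $v\notin S$ this
means
\[
|\chi_0(v)|=q_v^{1/2},\qquad |\eta_0(v)|=q_v^{-1/2},\qquad |\nu(v)|=q_v^{-1}.
\]
Write $A_v=A_v(\pi_0)$ and $a_v=\tr A_v=x_v+y_v$, where $x_v$ and $y_v$ are the
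traces of $q_v^{-w/2}\sigma(\Fr_v)$ and $q_v^{-w/2}\tau(\Fr_v)$. Since $\pi_0$ is
unitary, $\tr A_v^{-r}=\overline{\tr A_v^{r}}$ for all $r$. The first relation in
\eqref{virtual} thus gives
\[
a_v-\eta_0(v)\,\overline{a_v}=(1-\nu(v))\,x_v .
\]
It follows that $|x_v|\leq4|a_v|$ and $|y_v|\leq5|a_v|$. Consequently
\[
\tr A_v^2=x_v^2+y_v^2-2\chi_0(v)-2\eta_0(v)=-2\chi_0(v)+O(1+|a_v|^2),
\]
and there is an absolute constant $C$ such that
\begin{equation}\label{lower}
|\tr A_v^2|^2\geq 4q_v-Cq_v^{1/2}(1+|a_v|^2).
\end{equation}
For real $s>1$ we have a convergent series with non-negative terms
\[
\log L^S(s,\pi_0\times\pi_0^\vee)
=\sum_{v\notin S}\sum_{r\geq1}\frac{|\tr A_v^r|^2}{r\,q_v^{rs}} .
\]
Its terms with $r=1$ show that $\sum_v(1+|a_v|^2)q_v^{-3/2}<\infty$. Keeping only
the terms with $r=2$ and using \eqref{lower}, we find as $s\to1^+$ that
\[
\log L^S(s,\pi_0\times\pi_0^\vee)\geq 2\sum_{v\notin S}q_v^{1-2s}-O(1)
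=2\log\frac1{s-1}+O(1).
\]
This contradicts the simplicity of the pole in Theorem \ref{RS}.
\end{proof}

\begin{cor}\label{mainCM}
If $K$ is CM and $\pi$ is not essentially self-dual, then $\rho_{\pi,\fp}$ is
irreducible for every $\fp$.
\end{cor}

\begin{proof}
Suppose that $\rho$ is reducible. By Propositions \ref{case31} and \ref{case22},
we are in the $(2,2)$-case and $\nu$ has infinite order. Multiply the two
relations \eqref{virtual} together, substitute
$\sigma\otimes\tau=\wedge^2\rho-\chi-\eta$, and twist by $\nu\chi^{-1}$. The
result is
\begin{equation}\label{quadratic}
\begin{aligned}
1-\nu-\nu^2+\nu^3={}&\nu\chi^{-1}(\rho\otimes\rho)
+\nu\eta\,(\rho^\vee\otimes\rho^\vee)\\
&-(\nu+\nu^2)(\rho\otimes\rho^\vee)+(1-\nu)^2\chi^{-1}(\wedge^2\rho).
\end{aligned}
\end{equation}
Take partial $L$-functions. By Lemma \ref{weightsCM}, the characters $\chi_0$,
$\eta_0$ and $\nu$ are unitary. Since $\nu$ has infinite order, the $L$-function
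of the left side has a simple pole at $s=1$. By \eqref{compat}, the $L$-function
of the right side is a product of integral powers of the following functions,
for various unitary Hecke characters $\psi$. Each is finite and non-zero at
$s=1$.
\begin{itemize}
\item[--] For $L^S(s,\pi_0\times(\pi_0\otimes\psi))$ and
$L^S(s,\pi_0^\vee\times(\pi_0^\vee\otimes\psi))$, this follows from Theorem
\ref{RS}, since $\pi_0$ is not essentially self-dual.
\item[--] For $L^S(s,\pi_0\times(\pi_0^\vee\otimes\nu^j))$ with $j=1,2$, it also
follows from Theorem \ref{RS}. Indeed, an isomorphism
$\pi_0^\vee\otimes\nu^j\simeq\pi_0^\vee$ would give $\nu^{4j}=1$ on central
characters.
\item[--] For $L^S(s,\pi_0,\wedge^2\otimes\psi)$, note that its product with
$L^S(s,\pi_0,\mathrm{sym}^2\otimes\psi)$ is
$L^S(s,\pi_0\times(\pi_0\otimes\psi))$, which has no pole at $s=1$. Neither
factor vanishes there by Theorem \ref{Lfun}(3), so neither has a pole.
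\end{itemize}
This contradicts \eqref{quadratic}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHTW} L. A'Campo, B. Hevesi, J. A. Thorne, and D. Whitmore,
\emph{Local-global compatibility of automorphic Galois representations over CM
fields at $p$}, arXiv:2607.11763 (2026).

\bibitem{AC} J. Arthur and L. Clozel, \emph{Simple algebras, base change, and
the advanced theory of the trace formula}, Ann. of Math. Stud. 120, Princeton
University Press, 1989.

\bibitem{AR} M. Asgari and A. Raghuram, \emph{A cuspidality criterion for the
exterior square transfer of cusp forms on $\GL(4)$}, arXiv:0712.4315 (2007).

\bibitem{BH} G. B\"ockle and C.-Y. Hui, \emph{Weak abelian direct summands and
irreducibility of Galois representations}, Math. Ann. (2025), arXiv:2404.08954.

\bibitem{CG} F. Calegari and T. Gee, \emph{Irreducibility of automorphic Galois
representations of $\GL(n)$, $n$ at most $5$}, Ann. Inst. Fourier \textbf{63}
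(2013), 1881--1912.

\bibitem{Clozel} L. Clozel, \emph{Motifs et formes automorphes: applications du
principe de fonctorialit\'e}, Automorphic forms, Shimura varieties, and
$L$-functions, Vol.~I, Academic Press, 1990, 77--159.

\bibitem{GR} D. Ginzburg and S. Rallis, \emph{The exterior cube $L$-function for
$\GL(6)$}, Compositio Math. \textbf{123} (2000), 243--272.

\bibitem{GJ} R. Godement and H. Jacquet, \emph{Zeta functions of simple
algebras}, Lecture Notes in Math. 260, Springer, 1972.

\bibitem{HLTT} M. Harris, K.-W. Lan, R. Taylor, and J. Thorne, \emph{On the rigid
cohomology of certain Shimura varieties}, Res. Math. Sci. \textbf{3} (2016),
no.~37.

\bibitem{JS1} H. Jacquet and J. A. Shalika, \emph{On Euler products and the
classification of automorphic representations I}, Amer. J. Math. \textbf{103}
(1981), 499--558.

\bibitem{JS2} H. Jacquet and J. A. Shalika, \emph{On Euler products and the
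classification of automorphic forms II}, Amer. J. Math. \textbf{103} (1981),
777--815.

\bibitem{Kim} H. H. Kim, \emph{Functoriality for the exterior square of $\GL_4$
and the symmetric fourth of $\GL_2$}, J. Amer. Math. Soc. \textbf{16} (2003),
139--183.

\bibitem{Ram} D. Ramakrishnan, \emph{Decomposition and parity of Galois
representations attached to $\GL(4)$}, Automorphic representations and
$L$-functions, Tata Institute of Fundamental Research, 2013, arXiv:1301.1668.

\bibitem{Scholze} P. Scholze, \emph{On torsion in the cohomology of locally
symmetric varieties}, Ann. of Math. \textbf{182} (2015), 945--1066.

\bibitem{Serre} J.-P. Serre, \emph{Abelian $\ell$-adic representations and
elliptic curves}, Benjamin, 1968.

\bibitem{Sh81} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math.
\textbf{103} (1981), 297--355.

\bibitem{Sh97} F. Shahidi, \emph{On non-vanishing of twisted symmetric and
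exterior square $L$-functions for $\GL(n)$}, Pacific J. Math. \textbf{181}
(1997), no.~3, 311--322.

\bibitem{Shavali} A. Shavali, \emph{Irreducibility and monodromy of automorphic
Galois representations of $\GL(4)$}, arXiv:2603.19768 (2026).

\bibitem{Weil} A. Weil, \emph{On a certain type of characters of the
id\`ele-class group of an algebraic number-field}, Proc. Internat. Sympos.
Algebraic Number Theory (Tokyo and Nikko, 1955), 1--7.

\bibitem{Yamana} S. Yamana, \emph{On poles of the exterior cube $L$-functions
for $\GL_6$}, Math. Z. \textbf{279} (2015), 267--270.

\end{thebibliography}

\end{document}
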